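\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\That}{\widehat{\mathbb{T}}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that the critical density for the frog model\\
is linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Junge proved that for large $d$, the Poisson frog model on the
$d$-ary tree becomes recurrent at a density between $.24d$ and $2.28d$.
We give a short, self-contained proof, which also lowers the upper bound to
$(d+1)\log 2$ and makes it valid for every $d\geq 2$.
\end{abstract}

\section{Introduction}

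The \emph{frog model} is a system of random walks in which the particles,
called frogs, sleep until another particle finds them. We consider it on
$\TT_d$, the infinite tree with root $\varnothing$ in which every vertex has
$d\geq 2$ children. At time zero one frog is awake at the root, and the other
vertices hold independent $\Poi(\mu)$ numbers of sleeping frogs. Awake frogs
perform independent simple random walks in discrete time, and the frogs at a
vertex wake up when it is first visited.

The process is \emph{recurrent} if the root receives infinitely many visits and
\emph{transient} otherwise. Hoffman, Johnson, and Junge showed that with exactly
one frog per site, it is recurrent for $d=2$ and transient for $d\geq 5$
\cite{HJJ17}. For Poisson frog counts, they found a critical density $\mu_c(d)$
separating almost sure transience from almost sure recurrence, and they placed it
between constant multiples of $d$ and $d\log d$ \cite{HJJ16}. Johnson and Junge
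then settled its order by proving that $.24d\leq\mu_c(d)\leq 2.28d$ for all large
$d$ \cite[Theorem~1]{JJ16}. Recurrence at high density has since been extended to
non-amenable trees of bounded degree \cite{MR}, and there are related results for
frogs with drift \cite{BFJJT,BJL}. We give a simpler proof of the theorem of
Johnson and Junge, in the following stronger form.

\begin{thm}\label{thm:main}
Let $d\geq 2$. The frog model on $\TT_d$ is almost surely transient if
$\mu<(d-1)^2/(4d)$, and it is almost surely recurrent if $\mu\geq(d+1)\log 2$.
In particular, $.24d\leq\mu_c(d)\leq 2.28d$ for all $d\geq 50$.
\end{thm}

The transience statement is \cite[Proposition~15]{HJJ16}, and we include its
short proof for completeness. Our contribution is the proof of recurrence.
It uses no earlier result on the frog model.

\subsection*{Ideas of the proof}

In \cite{JJ16}, the law of the number of visits to the root in a pruned model is
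shown to be a fixed point of an operator on distributions. Iterating the operator
shows that this law stochastically dominates every Poisson distribution. The hard
step is to control how many children of a vertex are visited. This is done in two
waves, with a concentration bound for the first wave, a separate case for when it
is small, and an optimization over the constants.

We work instead with a single number. Suppose that a frog enters a subtree, and
let $q$ be the probability, in a pruned model, that no frog comes back out.
With $r=e^{-\mu/(d+1)}$, we prove that
\[
  q\leq(r+r^2+\cdots+r^d)\,q .
\]
When $r\leq 1/2$ this forces $q=0$, and recurrence follows.

The new idea is to go through the children of the subtree's top vertex once, in a
fixed order. Each child may be woken only by frogs from the top vertex or from
the subtrees of earlier children. The conditional probability that the next child
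is missed then evolves as a Markov chain. By symmetry, the final value of the
chain is the conditional probability that the parent of the top vertex is missed.
A telescoping sum bounds its mean. This replaces the operator, the stochastic
ordering, the iteration, and the two-wave estimates.

Several ingredients come from earlier work. Passing to non-backtracking paths and
exploiting the self-similarity of the tree are from \cite{HJJ17}. Poisson thinning
and the set of frogs woken within a subtree are used in \cite{HJJ16}. The focus on
the probability of no return is from \cite{JJ16}, where Jensen's inequality enters
through a criterion of Misra, Singh, and Harner \cite{MSH}. Michelen and Rosenberg
\cite{MR} weight the visited vertices by harmonic measure to obtain a Poisson
number of returns, much as we do.

\section{A bound for a Markov chain}\label{sec:chain}

The following lemma is the only estimate needed for recurrence.

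\begin{lemma}\label{lem:chain}
Let $r\in[0,1]$, and let $Z$ be a random variable with values in $[0,1]$.
Let $X_1,\ldots,X_d$ be a Markov chain with $X_1$ distributed as $rZ$. Suppose
that from state $x$, the chain stays put with probability $x$, and otherwise it
moves to $x$ times an independent copy of $Z$. Then
\[
  \E X_d\leq(r+r^2+\cdots+r^d)\,\E Z^d .
\]
\end{lemma}

\begin{proof}
Set $z=(\E Z^d)^{1/d}$. Jensen's inequality gives $\E Z^k\leq z^k$ for
$1\leq k\leq d$. Hence the polynomials
\[
  g_n(x)=xz^{n-1}+x^2z^{n-2}+\cdots+x^n
\]
satisfy
\begin{equation}\label{eq:jensen}
  \E g_n(xZ)\leq z^n(x+x^2+\cdots+x^n)
\end{equation}
for $1\leq n\leq d$ and $x\in[0,1]$. Since
$(1-x)(x+\cdots+x^n)=x-x^{n+1}\leq x$, we obtain
\[
  xg_n(x)+(1-x)\,\E g_n(xZ)\leq xg_n(x)+xz^n=g_{n+1}(x).
\]
The left side is the expected value of $g_n$ after one step of the chain from $x$.
Therefore
\[
  \E X_d=\E g_1(X_d)\leq\E g_2(X_{d-1})\leq\cdots\leq\E g_d(X_1),
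\]
and the last term is at most $z^d(r+\cdots+r^d)$ by \eqref{eq:jensen}.
\end{proof}

To see where $g_n$ comes from, suppose that $Z$ is a constant $z>x$. One step of
the chain from $x$ then multiplies $x/(z-x)=\sum_{k\geq 1}(x/z)^k$ by exactly $z$
on average. The $g_n$ are rescaled partial sums of this series, cut off so that
only the first $d$ moments of $Z$ are needed.

\section{Bounds on the critical density}

In Section~\ref{sec:setup} we replace the walks by rays and define a random
variable $\Lambda$ that measures how much of a subtree is woken by a frog entering
it. In Section~\ref{sec:recurrence} we use Lemma~\ref{lem:chain} to show that
$\Lambda$ is infinite, and we deduce recurrence. Section~\ref{sec:transience}
treats transience and completes the proof of Theorem~\ref{thm:main}.

\subsection{The set-up}\label{sec:setup}

\subsubsection{Rays}

Extend $\TT_d$ to a $(d+1)$-regular tree $\That$ by attaching one more branch at
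the root. A \emph{ray} is an infinite self-avoiding path in $\That$. A random ray
from $x$ is \emph{uniform} if for each $k\geq 0$, it passes through each vertex at
distance $k+1$ from $x$ with probability $d^{-k}/(d+1)$. The next fact is a version
of \cite[Proposition~7]{HJJ17}.

\begin{fact}\label{fact:ray}
A simple random walk $S$ on $\TT_d$ from $x$ can be coupled with a uniform ray from
$x$ so that $S$ visits every vertex of the ray that belongs to $\TT_d$.
\end{fact}

\begin{proof}
Let $\widehat S$ copy the successive steps of $S$, except that whenever it is at
the root, it steps into the extra branch with probability $1/(d+1)$. There it walks
using fresh randomness, and it resumes copying if it returns to the root. Then
$\widehat S$ is a simple random walk on $\That$, and every vertex of $\TT_d$ that
it visits is visited by $S$. As $\widehat S$ is transient, for each $k\geq 1$ it
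eventually stays beyond a single vertex at distance $k$ from $x$. Together with $x$,
these vertices form a ray visited by $\widehat S$, and this ray is uniform by
symmetry.
\end{proof}

Give every sleeping frog its walk and its ray in advance, independently of the other
frogs. Since the frog counts are Poisson, these rays form a Poisson process $\Pi$.
In particular, the restrictions of $\Pi$ to disjoint sets of rays are independent.

For a nonroot vertex $v$ of $\TT_d$, let $\TT_d(v)$ consist of $v$ and its
descendants. Define the \emph{weight} of a set of vertices $B\subseteq\TT_d(v)$ by
\[
  w_v(B)=\frac{\mu}{d+1}\sum_{x\in B}d^{-\dist(x,v)}\in[0,\infty].
\]
Poisson thinning and the definition of a uniform ray give the following fact, in
which $\Poi(\infty)$ is the point mass at infinity.

\begin{fact}\label{fact:poisson}
Fix $B\subseteq\TT_d(v)$ and a neighbor $u$ of $v$ such that every vertex of $B$ is
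closer to $v$ than to $u$. The number of rays of $\Pi$ that start in $B$ and pass
through $u$ has distribution $\Poi(w_v(B))$.
\end{fact}

\subsubsection{The set woken within a subtree}

Call a set of vertices \emph{$v$-closed} if, whenever it contains the starting point
of a ray of $\Pi$ lying in $\TT_d(v)$, it contains that entire ray. By
Fact~\ref{fact:ray}, the set of vertices ever visited in the frog model is
$v$-closed for every nonroot $v$.

A \emph{downward ray from $v$} is a ray that starts at $v$ and lies in $\TT_d(v)$.
For such a ray $\xi$, let $A(\xi)$ be the smallest $v$-closed set containing $\xi$.
This is the part of $\TT_d(v)$ that is woken if we wake $\xi$, move frogs along
their rays, and ignore frogs whose rays leave $\TT_d(v)$.

\begin{fact}\label{fact:same}
For a fixed downward ray $\xi$ from $v$, the set $A(\xi)$ is determined by the rays
of $\Pi$ lying in $\TT_d(v)$. The law of $w_v(A(\xi))$ depends on neither $v$
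nor~$\xi$.
\end{fact}

\begin{proof}
The first statement holds by definition. Given another pair $(v',\xi')$, some
automorphism of $\That$ carries $\TT_d(v)$ onto $\TT_d(v')$ and $\xi$ onto $\xi'$.
Automorphisms preserve distances and send uniform rays to uniform rays, which proves
the second statement.
\end{proof}

Let $\Lambda$ be a random variable with this common law.

\subsection{Recurrence}\label{sec:recurrence}

Throughout this section, $r=e^{-\mu/(d+1)}$, and we take $e^{-\infty}=0$.

\begin{lemma}\label{lem:contraction}
We have $\E e^{-\Lambda}\leq(r+r^2+\cdots+r^d)\,\E e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Fix a downward ray $\xi$ from a nonroot vertex $v$. List the children of $v$ as
$v_1,\ldots,v_d$ with $v_1$ on $\xi$, and let $\xi_1$ be the part of $\xi$ from
$v_1$ onward. We build sets
$B_j\subseteq\{v\}\cup\TT_d(v_1)\cup\cdots\cup\TT_d(v_j)$, starting with
$B_1=\{v\}\cup A(\xi_1)$. At step $j=2,\ldots,d$, look at the rays of $\Pi$ that
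start in $B_{j-1}$ and pass through $v_j$.
\begin{itemize}
  \item If there are none, set $B_j=B_{j-1}$.
  \item Otherwise, choose one by a fixed rule, let $\xi_j$ be its part from $v_j$
    onward, and set $B_j=B_{j-1}\cup A(\xi_j)$.
\end{itemize}

Each $B_j$ is contained in $A(\xi)$, by induction. Indeed, $A(\xi)$ contains $v$ and
$\xi_1$. A ray chosen at step $j$ starts in $B_{j-1}\subseteq A(\xi)$ and lies in
$\TT_d(v)$, so $A(\xi)$ contains $\xi_j$. Since a $v$-closed set is also
$v_j$-closed, $A(\xi)$ contains $A(\xi_j)$ whenever it contains $\xi_j$.

We claim that $X_j=\exp(-w_v(B_j))$ is the chain of Lemma~\ref{lem:chain} with
$Z=e^{-\Lambda/d}$. Note that $w_v(\{v\})=\mu/(d+1)$ and that $w_v=w_{v_j}/d$ on
subsets of $\TT_d(v_j)$. Thus $X_1$ is distributed as $rZ$, by Fact~\ref{fact:same}.
Step $j$ uses two families of rays of $\Pi$: those that step from $v$ to $v_j$, and
those that lie in $\TT_d(v_j)$. These families are disjoint, and every ray in them
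ends up in $\TT_d(v_j)$. So they are independent of each other and of all rays used
at earlier steps. Now condition on $B_1,\ldots,B_{j-1}$. By Fact~\ref{fact:poisson},
no ray of the first family starts in $B_{j-1}$ with probability $X_{j-1}$, and in
that case $X_j=X_{j-1}$. Otherwise, condition also on $\xi_j$. We have
\[
  X_j=X_{j-1}\exp\bigl(-w_{v_j}(A(\xi_j))/d\bigr),
\]
and the last factor, which is determined by the second family, is distributed as $Z$
by Fact~\ref{fact:same}. This proves the claim.

As $B_d\subseteq A(\xi)$ and $Z^d=e^{-\Lambda}$, Lemma~\ref{lem:chain} yields
\[
  \E e^{-\Lambda}\leq\E X_d\leq(r+r^2+\cdots+r^d)\,\E e^{-\Lambda}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:recurrence}
If $r+r^2+\cdots+r^d<1$, then the frog model on $\TT_d$ is almost surely recurrent.
\end{prop}

\begin{proof}
Lemma~\ref{lem:contraction} gives $\E e^{-\Lambda}=0$, so $\Lambda=\infty$ a.s.
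The walk of the initial frog is transient, and hence it covers a downward ray $\xi$
from some child $v$ of the root. Condition on this walk, which is independent of
$\Pi$. The set of visited vertices is $v$-closed and contains $\xi$, so all frogs in
$A(\xi)$ wake up. By Fact~\ref{fact:same}, the set $A(\xi)$ has infinite weight
a.s., and it is independent of the rays of $\Pi$ that pass through $\varnothing$.
Fact~\ref{fact:poisson} with $u=\varnothing$ shows that infinitely many of these rays
start in $A(\xi)$ a.s. Each belongs to a different frog that wakes up and visits the
root.
\end{proof}

For $d=2$, the hypothesis reads $\mu>3\log\bigl((1+\sqrt5)/2\bigr)$. This is the
condition obtained by a separate argument for the binary tree in
\cite[Section~3.2]{JJ16}.

\subsection{Transience}\label{sec:transience}

The following is the branching random walk computation of
\cite[Proposition~15]{HJJ16}, applied directly to the frogs.

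\begin{prop}\label{prop:transience}
If $\mu<(d-1)^2/(4d)$, then the frog model on $\TT_d$ is almost surely transient.
\end{prop}

\begin{proof}
The hypothesis is equivalent to $1+\mu<(d+1)^2/(4d)$. Set $\theta=2/(d+1)$, give a
frog at distance $k$ from the root the value $\theta^k$, and let $W_n$ be the total
value of the frogs awake at time $n$.

Condition on the process up to time $n$. The visited set is connected and contains
the root, so a step toward the root wakes no frogs. A step away from the root wakes
at most $\mu$ frogs on average. Thus a frog at distance $k\geq 1$, together with the
frogs it wakes, makes an expected contribution to $W_{n+1}$ of at most $m\theta^k$,
where
\[
  m=\frac{1}{(d+1)\theta}+\frac{d(1+\mu)\theta}{d+1}
   =\frac12+\frac{2d(1+\mu)}{(d+1)^2}<1 .
\]
For a frog at the root, the expected contribution is at most
$(1+\mu)\theta<(d+1)/(2d)\leq 3/4$. If several frogs reach a new vertex together,
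these bounds only overcount. It follows that $\E W_n\leq\max(m,3/4)^n$. At most $W_n$
frogs are at the root at time $n$, so the total number of visits to the root has
finite expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Transience is Proposition~\ref{prop:transience}. If $\mu\geq(d+1)\log 2$, then
$r\leq 1/2$ and $r+\cdots+r^d<1$, so Proposition~\ref{prop:recurrence} gives
recurrence. Finally, for $d\geq 50$,
\[
  .24d\leq\frac{d-2}{4}<\frac{(d-1)^2}{4d}\leq\mu_c(d)\leq(d+1)\log 2<2.28d.\qedhere
\]
\end{proof}

\begin{thebibliography}{MSH03}

\bibitem[BFJ$^+$19]{BFJJT}
E.~Beckman, N.~Frank, Y.~Jiang, M.~Junge, and S.~Tang,
\emph{The frog model on trees with drift},
Electron. Commun. Probab. \textbf{24} (2019), 1--10.

\bibitem[BJL24]{BJL}
E.~Bailey, M.~Junge, and J.~Liu,
\emph{Critical drift estimates for the frog model on trees},
Electron. J. Probab. \textbf{29} (2024), no.~52, 1--21.

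\bibitem[HJJ16]{HJJ16}
C.~Hoffman, T.~Johnson, and M.~Junge,
\emph{From transience to recurrence with Poisson tree frogs},
Ann. Appl. Probab. \textbf{26} (2016), no.~3, 1620--1635.

\bibitem[HJJ17]{HJJ17}
C.~Hoffman, T.~Johnson, and M.~Junge,
\emph{Recurrence and transience for the frog model on trees},
Ann. Probab. \textbf{45} (2017), no.~5, 2826--2854.

\bibitem[JJ16]{JJ16}
T.~Johnson and M.~Junge,
\emph{The critical density for the frog model is the degree of the tree},
Electron. Commun. Probab. \textbf{21} (2016), no.~82, 1--12.

\bibitem[MR19]{MR}
M.~Michelen and J.~Rosenberg,
\emph{The frog model on non-amenable trees},
arXiv:1910.05133, 2019.

\bibitem[MSH03]{MSH}
N.~Misra, H.~Singh, and E.~J.~Harner,
\emph{Stochastic comparisons of Poisson and binomial random variables with their
mixtures},
Statist. Probab. Lett. \textbf{65} (2003), no.~4, 279--290.

\end{thebibliography}

\end{document}
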